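# Sufficient Statistics for the Collaborative Information Bottleneck

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several encoders observe dependent memoryless sources and exchange messages over any number of rounds. A decoder overhears them and must obtain all the information that the sources carry about a hidden variable. A single encoder would only need to describe the minimal sufficient statistic. We determine what takes the place of this statistic under collaboration, for every finite source and every number of encoders. It is an explicit function $V$ of one source sample, defined by linear inequalities on odds ratios. Every code of full relevance discloses $V$, while any attribute that is not a function of $V$ can be kept partly hidden by a two-round code. This gives a single-letter necessary and sufficient condition for the Slepian–Wolf region to be optimal in collaborative function computation. For instance, a group product of positive sources can be conveyed below their joint entropy if and only if they are dependent. The same converse gives the exact sum-rate at full relevance, for each number of rounds, on a class of two-encoder sources that goes beyond conditional independence. It also decides, for arbitrary side information at an outside observer, whether the encoders can learn each other's data without disclosing all of it.

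**Index Terms.** Information bottleneck, interactive source coding, function computation, sufficient statistics, Körner–Marton problem, secure omniscience.

## I. Introduction

The first thing to ask of a data representation is what can be thrown away at no loss. When all the data $X$ are held in one place, the answer is classical. The information about a hidden variable $Y$ is carried by the minimal sufficient statistic $Z$, and the rest of $X$ can be discarded. The complexity-relevance curve of the information bottleneck therefore ends at rate $H(Z)$ [2], [3].

When the data are split among several sites, none of them may be able to evaluate $Z$. Whatever they tell each other in order to evaluate it also costs rate, and it may disclose much more than $Z$. Codes acting on long blocks can sometimes cancel the irrelevant part of the data, as linear codes do for a modulo-two sum. In other cases every protocol gives away the whole data set. In this paper we find exactly which parts of the data must be disclosed.

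### A. Related Work

Vera, Rey Vega and Piantanida [1] introduced two collaborative forms of the bottleneck. In the two-way problem (TW-CIB) the encoders themselves learn hidden variables. In the distributed problem (CDIB) a third node listens to their exchange. They solved the first problem. For the second they gave a general inner bound and proved it tight for one round under either of two Markov chains. One of these is conditional independence given $Y$, which also underlies the solution of the CEO problem under logarithmic loss [4].

Without such a chain, full relevance amounts to computing an arbitrary function of the sources. Körner and Marton [6] showed that separate encoders can sometimes do this below the Slepian–Wolf rates [5]. Han and Kobayashi [7] described the functions of two variables for which Slepian–Wolf coding is optimal under *all* positive distributions. Deciding optimality for a *given* distribution is harder. For separate encoders and the binary sum it was settled recently by Tsujino and Watanabe [8]. With interaction, single-letter solutions are known when the function is wanted at one of two encoders [9], [10], and when a listener wants a function of independent sources [11]. Special cases with dependent sources and one cooperation link are solved in [12].

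Related questions arise in key agreement. Building on Maurer's advantage distillation [13], Gohari, Günlü and Kramer [14] used pairs of swapped sequences to obtain a sufficient condition for a positive key rate. Their necessary and sufficient condition involves blocks of unbounded length. Vippathalla, Chan, Kashyap and Zhou [15] studied how little can be leaked while the terminals learn each other's data, and bounded this leakage through the key capacity.

### B. Contributions

Theorem 1 identifies the collaborative sufficient statistic $V$. The alphabets are arbitrary finite sets, the source may have zeros, and no Markov chain is assumed. The converse is the inequality
$$H(V^n|T)\le m\,H(Z^n|T),$$
valid for the transcript $T$ of every code with $m$ encoders. Corollary 1 then answers the question of Slepian–Wolf optimality, in the collaborative model, for every function and every distribution.

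Theorem 2 shows that the inner bound of [1] gives the optimal sum-rate at full relevance, for each number of rounds, whenever one family of odds ratios is at most one. Theorem 3 is a single-letter necessary and sufficient condition for omniscience with positive equivocation at an observer.

All three converses come from one inequality (Lemma 2). It compares two samples from the decoder's posterior with the points obtained by exchanging some of their coordinates. Combining conditionally independent copies with the non-negativity of divergence is an idea from the study of conditional information inequalities [16], [17]. Our codes combine the swapped sequences of [14] with a step in the spirit of [6], in which the decoder learns that several bits agree without learning their value.

The results concern full relevance. We do not determine the whole complexity-relevance region, or the optimal rate at full relevance for every source.

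Sections II and III state the results for the two problems. Section IV contains the converses. Section V treats group and binary models, and Section VI concludes. The codes are constructed in the appendices.

### Conventions and Notations

Alphabets are finite, logarithms are in base 2, and $h_2$ is the binary entropy. We set $0\cdot\infty=0$ and $[m]=\{1,\dots,m\}$, with $m\ge2$.

The source $X=(X_1,\dots,X_m)$ has pmf $P$ and support $\Omega$. For $S\subseteq[m]$ we write $X_S=(X_k)_{k\in S}$ and $S^c=[m]\setminus S$. A block of $n$ samples is $X^n$, and its $i$-th sample is $X_{[i]}$. Functions of $X$ act on blocks sample by sample.

For two points or blocks $x,x'$, the *hybrid* $[x,x']_S$ agrees with $x$ at the encoders in $S$ and with $x'$ at the others. For $x,x'\in\Omega$, the *log odds ratio* across $S$ is
$$w_S(x,x')=\log\frac{P(x)\,P(x')}{P([x,x']_S)\,P([x',x]_S)}\in(-\infty,+\infty].$$
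A *cut* of a set $J$ is a nonempty proper subset of $J$.

## II. Collaborative Distributed Information Bottleneck

### A. Problem statement

Let $(X^n,Y^n)$ consist of $n$ i.i.d. copies of $(X,Y)$. Encoder $k$ observes $X_k^n$.

**Definition 1 (Codes and full relevance).** In each round of a $K$-round code, encoders $1,\dots,m$ speak in this order. Each message is a function of the speaker's block and of all earlier messages. The *transcript* $T$ is the list of all messages. The rate $R_k$ is $1/n$ times the sum of the logarithms of the sizes of the message sets of encoder $k$.

A sequence of codes indexed by $n$ is *fully relevant* if $I(Y^n;T)=nI(X;Y)-o(n)$. It *discloses* an attribute $\Phi=\varphi(X)$ if $H(\Phi^n|T)=o(n)$.

We denote by $R^*(K)$ the infimum of $\limsup_n\sum_kR_k$ over fully relevant sequences of $K$-round codes. In $R^*(\infty)$ the number of rounds is unrestricted and may grow with $n$.

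For $m=2$ this is the CDIB problem of [1] at its largest relevance. Let
$$Z=f(X),\qquad f(x)=p_{Y|X}(\cdot\,|x),$$
be the minimal sufficient statistic.

**Lemma 1.** *For any sequence of functions $T$ of $X^n$, we have $I(Y^n;T)=nI(X;Y)-o(n)$ if and only if $H(Z^n|T)=o(n)$.*

*Proof:* See Appendix A. ∎

**Remark 1.** Taking $Y$ to be a function of $X$ shows that every function computation problem is included. Lemma 1 and Slepian–Wolf coding give $H(Z)\le R^*(K)\le H(X)$.

### B. Characterization of the collaborative sufficient statistic

For a nonempty coalition $J\subseteq[m]$, consider the pairs of points that have the same value of $Z$ and differ only inside $J$:
$$\mathcal P_J=\{(x,x')\in\Omega^2:\ f(x)=f(x'),\ x_{J^c}=x'_{J^c}\}.$$

**Definition 2 (Active coalitions and the statistic $V$).** A coalition $J$ is *active* if there is a pmf $\nu$ on $\mathcal P_J$ such that
$$\mathbb E_\nu[w_S]>0\quad\text{for every cut }S\text{ of }J.\tag{1}$$
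Singletons have no cuts, so they are always active. Form a graph on $\Omega$ by joining $x$ and $x'$ whenever $(x,x')\in\mathcal P_J$ for some active $J$. The *collaborative sufficient statistic* $V$ is the connected component that contains $X$.

Condition (1) is a finite system of linear inequalities in $\nu$. Since $f$ is constant on components, $Z$ is a function of $V$.

**Theorem 1 (What full relevance discloses).** *For every finite source the following hold.*

*(a) Every code, of any length and with any number of rounds, satisfies*
$$H(V^n|T)\le m\,H(Z^n|T).\tag{2}$$

*(b) If $\Phi=\varphi(X)$ is not a function of $V$, there is a fully relevant sequence of two-round codes with*
$$\liminf_n\tfrac1nH(\Phi^n|T)>0\qquad\text{and}\qquad\limsup_n\sum_kR_k<H(X).$$

*Hence an attribute is disclosed by all fully relevant sequences of codes if and only if it is a function of $V$.*

*Proof:* Part (a) is proved in Section IV-B and part (b) in Appendix B. ∎

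**Corollary 1 (Optimality of Slepian–Wolf coding).** *If no active coalition $J$ has a pair $x\ne x'$ in $\mathcal P_J$, then for every $K\le\infty$ the rate region at full relevance is*
$$\sum_{k\in S}R_k\ge H(X_S|X_{S^c}),\qquad S\subseteq[m].$$
*Otherwise $H(V)\le R^*(\infty)\le R^*(2)<H(X)$.*

*Proof:* The transcript is determined by $X_{S^c}^n$ and the messages of the encoders in $S$. By (2) and Lemma 1,
$$n\sum_{k\in S}R_k\ge I(V^n;T|X^n_{S^c})\ge nH(V|X_{S^c})-o(n).$$
In the first case $V$ determines $X$, and Slepian–Wolf coding meets these bounds. In the second case apply part (b) with $\Phi=X$. ∎

**Remark 2.** For two encoders there is only one odds ratio. Thus $R^*(\infty)<H(X_1,X_2)$ if and only if there are distinct $x,x'\in\Omega$ with $f(x)=f(x')$ that either share a coordinate or satisfy
$$P(x_1,x_2)\,P(x_1',x_2')>P(x_1,x_2')\,P(x_1',x_2).\tag{3}$$

**Remark 3.** The constant $m$ in (2) cannot be improved. If $Z$ is the parity of $m$ independent uniform bits, then $V$ determines $X$, and an empty transcript gives equality.

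### C. Characterization of the sum-rate for two encoders

Let $m=2$. Let $\mathcal W_K$ be the set of finite-valued $W=(U_{1,l},U_{2,l})_{l=1}^K$ in which, given the preceding variables, $U_{1,l}$ is generated from $X_1$ alone and $U_{2,l}$ from $X_2$ alone. These are the auxiliary variables of [1].

**Theorem 2 (Sum-rate at full relevance).** *Suppose that no pair $x,x'\in\Omega$ with $f(x)=f(x')$ satisfies (3). Then, for every finite $K$,*
$$R^*(K)=\min\{I(X_1X_2;W):\ W\in\mathcal W_K,\ H(Z|W)=0\}.\tag{4}$$

*Proof:* By [1, Theorem 2], every $W\in\mathcal W_K$ gives relevance $I(Y;W)$ at sum-rate $I(X_1X_2;W)$. This relevance is full when $H(Z|W)=0$. The converse is in Section IV-C. ∎

**Remark 4.** The hypothesis holds whenever $X_1$ and $X_2$ are independent given $Y$. Indeed, let $f(x)=f(x')$ and let $u,u'$ be the two hybrids. Then
$$\sqrt{P(x)P(x')}=\sum_y\sqrt{p(x,y)p(x',y)}=\sum_y\sqrt{p(u,y)p(u',y)}\le\sqrt{P(u)P(u')}.$$
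It also holds in cases without conditional independence, such as $Y=X_1\wedge X_2$ for positively correlated bits of full support.

## III. Two-way Collaboration in the Presence of an Observer

### A. Problem statement

We keep the same codes, but now the encoders are the learners. A sequence of codes is *omniscient* if $H(X^n|T,X_k^n)=o(n)$ for every $k$. For $m=2$ this is the TW-CIB problem at full relevance, provided that each hidden variable has distinct conditional laws at distinct points of $\Omega$. This follows from Lemma 1 applied to $(T,X_k^n)$.

An observer hears $T$ and holds $E^n$, the output of an arbitrary memoryless channel $p(e|x)$ with input $X^n$. We ask whether the observer can be left with a positive rate of uncertainty about the data.

### B. Characterization of positive equivocation

Let
$$B(x,x')=\sum_e\sqrt{p(e|x)\,p(e|x')}$$
be the Bhattacharyya coefficient of the observer's channel.

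**Theorem 3 (Omniscience with positive equivocation).** *The following are equivalent.*

*(i) Some omniscient sequence of codes has $\limsup_n\frac1nH(X^n|T,E^n)>0$.*

*(ii) Some omniscient sequence of two-round codes has $\liminf_n\frac1nH(X^n|T,E^n)>0$.*

*(iii) There is a pmf $\nu$ on $\{(x,x')\in\Omega^2:B(x,x')>0\}$ such that*
$$\mathbb E_\nu[w_S+2\log B]>0\quad\text{for every cut }S\text{ of }[m].$$

*If (iii) fails, every code satisfies*
$$H(X^n|T,E^n)\le\sum_{k=1}^mH(X^n|T,X_k^n).\tag{5}$$

*Proof:* Clearly (ii) implies (i). Inequality (5), proved in Section IV-D, shows that (i) implies (iii). Appendix B shows that (iii) implies (ii). ∎

**Remark 5.** For two encoders, (iii) says that some pair of points satisfies
$$\sum_e\sqrt{p(x,e)\,p(x',e)}>\sqrt{P(x_1,x_2')\,P(x_1',x_2)}.$$
This is the sufficient condition for a positive key rate in [14, Corollary 1]. Theorem 3 shows that it is the exact threshold for omniscience.

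**Remark 6.** Our converses cannot be obtained by showing that a key capacity is zero. Consider the Gisin–Wolf source on $\mathbb Z_3^2$:
$$P(s,s)=\tfrac2{21},\qquad P(s,s+1)=\tfrac\gamma{21},\qquad P(s,s-1)=\tfrac{5-\gamma}{21}.$$
Let $Y=E$ be a blank symbol on the diagonal and equal to $X$ elsewhere. For $3<\gamma\le4$ we have $\gamma(5-\gamma)\ge4$. Hence $V$ determines $X$ and (iii) fails. Nevertheless the key capacity of this source is positive [18, Theorem 2].

## IV. Converses in Theorems 1, 2 and 3

### A. A two-sample inequality

Call a pmf $Q$ on blocks *rectangular* if
$$Q(x^n)=P^n(x^n)\prod_{k=1}^m q_k(x_k^n)$$
for some nonnegative functions $q_k$. The inputs that produce a given transcript form a product set, because each message constrains only its sender's block. So the law of $X^n$ given $T=t$ is rectangular. Conditioning a rectangular pmf on a value of $X_S^n$ gives another rectangular pmf.

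Bold letters will denote blocks drawn under a fixed rectangular $Q$. Let $\mathbf X\sim Q$, and let $\mathbf E$ be its image through the memoryless channel $p(e|x)$. Let $\mathbf X'$ be a second sample from the law of $\mathbf X$ given $\mathbf E$, conditionally independent of $\mathbf X$. Define
$$\nu_Q=\frac1n\sum_{i=1}^n\operatorname{Law}(\mathbf X_{[i]},\mathbf X'_{[i]}).$$
The two samples share a channel output, so $\nu_Q$ is supported on pairs in $\Omega^2$ with $B>0$.

**Lemma 2.** *If $\mathbb E_{\nu_Q}[w_S+2\log B]\le0$, then*
$$H(\mathbf X_S,\mathbf X'_{S^c})\le H(\mathbf X)+I(\mathbf X';\mathbf E|\mathbf X).\tag{6}$$

*Proof:* The hybrids $\tilde{\mathbf X}=[\mathbf X,\mathbf X']_S$ and $\tilde{\mathbf X}'=[\mathbf X',\mathbf X]_S$ have the same law, by symmetry. The hypothesis forces $w_S$ to be finite on the support of $\nu_Q$. Each factor $q_k$ takes the same two values at the hybrids as at the original samples. Hence, almost surely, $Q$ is positive at both hybrids and
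$$\log\frac{Q(\mathbf X)\,Q(\mathbf X')}{Q(\tilde{\mathbf X})\,Q(\tilde{\mathbf X}')}=\sum_{i=1}^n w_S(\mathbf X_{[i]},\mathbf X'_{[i]}).\tag{7}$$
Put
$$B_n(\mathbf x,\mathbf x')=\prod_iB(\mathbf x_{[i]},\mathbf x'_{[i]})=\sum_{\mathbf e}\sqrt{p(\mathbf e|\mathbf x)\,p(\mathbf e|\mathbf x')}.$$
Then
$$H(\tilde{\mathbf X})\overset{(a)}{\le}-\mathbb E\log Q(\tilde{\mathbf X})\overset{(b)}{=}H(\mathbf X)+\frac n2\,\mathbb E_{\nu_Q}[w_S]\overset{(c)}{\le}H(\mathbf X)-\mathbb E\log B_n(\mathbf X,\mathbf X'),$$
where

- step (a) is the non-negativity of the divergence of the law of $\tilde{\mathbf X}$ from $Q$;
- step (b) is the expectation of (7), using the symmetry of the two samples;
- step (c) is the hypothesis.

Let $r(\mathbf e|\mathbf x,\mathbf x')$ be the law of $\mathbf E$ given both samples. By Jensen's inequality,
$$\log B_n(\mathbf x,\mathbf x')\ge\sum_{\mathbf e}r(\mathbf e|\mathbf x,\mathbf x')\log\frac{\sqrt{p(\mathbf e|\mathbf x)\,p(\mathbf e|\mathbf x')}}{r(\mathbf e|\mathbf x,\mathbf x')}.$$
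The pairs $(\mathbf X,\mathbf E)$ and $(\mathbf X',\mathbf E)$ have the same law. Averaging therefore gives
$$\mathbb E\log B_n(\mathbf X,\mathbf X')\ge H(\mathbf E|\mathbf X,\mathbf X')-H(\mathbf E|\mathbf X)=-I(\mathbf X';\mathbf E|\mathbf X),$$
which proves (6). ∎

We will use the special case $\mathbf E=\mathbf Z=f(\mathbf X)$. There $B=1$ on the support of $\nu_Q$, and the last term of (6) vanishes. Moreover,
$$H(\mathbf X_S,\mathbf X'_{S^c})\ge H(\mathbf X_S|\mathbf Z)+H(\mathbf X_{S^c}|\mathbf Z),\qquad H(\mathbf X)=H(\mathbf Z)+H(\mathbf X|\mathbf Z).$$
Lemma 2 thus yields
$$\mathbb E_{\nu_Q}[w_S]\le0\quad\Longrightarrow\quad I(\mathbf X_S;\mathbf X_{S^c}|\mathbf Z)\le H(\mathbf Z).\tag{8}$$

### B. Converse result for Theorem 1

We prove the following claim by induction on $|J|\ge1$. If $Q$ is rectangular and $\mathbf X_{J^c}$ is constant under $Q$, then
$$H(\mathbf V|\mathbf Z)\le(|J|-1)\,H(\mathbf Z).\tag{9}$$

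*1) $J$ is active.* Take two blocks in the support of $Q$ with the same value of $\mathbf Z$. At every position they form a pair in $\mathcal P_J$, so they have the same value of $\mathbf V$. The left side of (9) is then zero. This case includes $|J|=1$.

*2) $J$ is not active.* Take $\mathbf E=\mathbf Z$. Then $\nu_Q$ is a pmf on $\mathcal P_J$, so some cut $S$ of $J$ has $\mathbb E_{\nu_Q}[w_S]\le0$. With $S'=J\setminus S$,
$$\begin{aligned}
H(\mathbf V|\mathbf Z)&\overset{(a)}{\le}H(\mathbf V|\mathbf Z,\mathbf X_S)+H(\mathbf V|\mathbf Z,\mathbf X_{S'})+I(\mathbf X_S;\mathbf X_{S'}|\mathbf Z)\\
&\overset{(b)}{\le}(|S'|-1)H(\mathbf Z|\mathbf X_S)+(|S|-1)H(\mathbf Z|\mathbf X_{S'})+H(\mathbf Z)\\
&\le(|J|-1)\,H(\mathbf Z),
\end{aligned}$$
where

- step (a) uses $I(\mathbf V;\mathbf X_S|\mathbf Z)\le I(\mathbf X_{S'};\mathbf X_S|\mathbf Z)+H(\mathbf V|\mathbf Z,\mathbf X_{S'})$;
- step (b) applies the induction hypothesis to $Q$ conditioned on each value of $\mathbf X_S$, and on each value of $\mathbf X_{S'}$, and applies (8) to the last term.

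This proves (9). Taking $J=[m]$ gives $H(\mathbf V)\le mH(\mathbf Z)$ for every rectangular $Q$. Apply this to the law of $X^n$ given $T=t$ and average over $t$ to obtain (2). ∎

### C. Converse result for Theorem 2

The hypothesis says that $w_{\{1\}}\le0$ on $\mathcal P_{\{1,2\}}$. By (8), every transcript $T$ satisfies
$$I(X_1^n;X_2^n|T)\le I(X_1^n;X_2^n|Z^n,T)+H(Z^n|T)\le2H(Z^n|T).\tag{10}$$
Consider a fully relevant sequence of $K$-round codes. By Lemma 1, $H(Z^n|T)=n\varepsilon_n$ with $\varepsilon_n\to0$.

*1) Recovering individual samples.* Let $i_1,\dots,i_n$ be a uniformly random ordering of the positions. Let $c_s$ be the average over orderings of
$$H(Z_{[i_{s+1}]}\,|\,T,Z_{[i_1]},\dots,Z_{[i_s]}).$$
The numbers $c_0,\dots,c_{n-1}$ are nonincreasing and sum to $n\varepsilon_n$. For large $n$ and $s=\lfloor n\sqrt{\varepsilon_n}\rfloor$, this gives $c_s\le\sqrt{\varepsilon_n}$.

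Fix a set of $s$ positions that does at least as well as this average. Let each encoder append its samples at these positions to its last message. The result is a $K$-round code whose transcript $T'$ satisfies
$$H(T')\le n(R_1+R_2)+o(n),\qquad\frac1n\sum_iH(Z_{[i]}|T')\le\sqrt{\varepsilon_n}.$$

*2) Identification of the auxiliary variables.* Let $\tau$ be uniform on the positions and independent of the sources. Identify $X$ with $X_{[\tau]}$ and set
$$W=\big(\tau,\ X_{1[1:\tau-1]},\ X_{2[\tau+1:n]},\ T'\big),$$
with the first three entries attached to the first message. This is Kaspi's identification [9]; see also [1, Section IV-A]. It gives $W\in\mathcal W_K$ and
$$nI(X_1;W|X_2)\le I(X_1^n;T'|X_2^n),\qquad nI(X_2;W|X_1)\le I(X_2^n;T'|X_1^n).$$
Step 1 gives $H(Z|W)\le\sqrt{\varepsilon_n}$.

*3) Constraint on the sum-rate.* Any three random variables satisfy
$$I(X_1X_2;W)=I(X_1;W|X_2)+I(X_2;W|X_1)+I(X_1;X_2)-I(X_1;X_2|W).$$
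Use this identity for $(X_1,X_2,W)$ and again for $(X_1^n,X_2^n,T')$. Together with (10) for $T'$, it yields
$$nI(X_1X_2;W)\le H(T')+I(X_1^n;X_2^n|T')\le n(R_1+R_2)+o(n).$$

Apply the support lemma [19] to the components of $W$ in order. It bounds their alphabets independently of $n$, while preserving $P$, $I(X_1X_2;W)$, $H(Z|W)$ and membership in $\mathcal W_K$. Along a convergent subsequence of test channels we obtain $W\in\mathcal W_K$ with $H(Z|W)=0$ and $I(X_1X_2;W)\le\limsup_n(R_1+R_2)$. The same compactness shows that the minimum in (4) is attained. ∎

### D. Converse result for Theorem 3

Suppose that (iii) fails, and let $Q$ be rectangular. Some cut $S$ of $[m]$ then satisfies the hypothesis of Lemma 2. Hence
$$\begin{aligned}
H(\mathbf X|\mathbf E)&\overset{(a)}{=}H(\mathbf X,\mathbf X')-H(\mathbf X)-I(\mathbf X';\mathbf E|\mathbf X)\\
&\overset{(b)}{\le}H(\mathbf X,\mathbf X')-H(\mathbf X_S,\mathbf X'_{S^c})\\
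&\le H(\mathbf X_{S^c}|\mathbf X_S)+H(\mathbf X'_S|\mathbf X'_{S^c})\\
&\overset{(c)}{\le}\sum_kH(\mathbf X|\mathbf X_k),
\end{aligned}$$
where

- step (a) holds because both sides equal $H(\mathbf X'|\mathbf X,\mathbf E)$;
- step (b) is (6);
- step (c) follows by choosing one encoder in $S$ and one in $S^c$.

Averaging over the transcript proves (5). ∎

## V. Group and Binary Source Models

### A. Group products and Latin squares

Suppose that $X_1,\dots,X_m$ and $Z$ each take $q$ values, and that $f$ is a bijection in each argument when the others are fixed. The product $Z=X_1X_2\cdots X_m$ in any finite group is an example.

**Corollary 2.** *For such an $f$ and any positive $P$, we have $R^*(2)<H(X)$ if $X_1,\dots,X_m$ are not mutually independent. If they are independent, then $R^*(\infty)=H(X)$.*

*Proof:* For independent sources all log odds ratios vanish, so only singletons are active. Their sets $\mathcal P_J$ contain no pair of distinct points. Corollary 1 gives $R^*(\infty)=H(X)$.

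Conversely, suppose that $R^*(2)=H(X)$. By Corollary 1, $w_{\{j\}}\le0$ on $\mathcal P_{\{j,k\}}$ for all $j\ne k$. Fix $j$, $k$ and the values of the other sources. Regard $\log P$ as a $q\times q$ matrix indexed by $(x_j,x_k)=(s,t)$. Subtract a function of $s$ and a function of $t$ to obtain a matrix $\psi$ with zero row and column sums. This leaves the odds ratios unchanged, so
$$\psi(s,t)+\psi(s',t')-\psi(s,t')-\psi(s',t)\le0$$
whenever the cells $(s,t)$ and $(s',t')$ have the same value $z$ of $f$.

The $q$ cells with value $z$ meet each row and each column once. Let $\sigma_z$ be the sum of $\psi$ over these cells. Summing the inequality over $(s',t')$ gives
$$q\,\psi(s,t)+\sigma_z\le0.$$
The left sides sum to zero over all cells, so each of them is zero. Summing over the cells with value $z$ gives $2q\sigma_z=0$, and hence $\psi=0$.

All mixed second differences of $\log P$ therefore vanish. So $\log P$ is a sum of functions of single coordinates, and $P$ is a product. ∎

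### B. The binary sum

Let $Z=X_1\oplus X_2$, and let $Y$ be the output of a binary symmetric channel with input $Z$ and crossover probability below $1/2$. Assume that $P$ is positive, and write $p_s=\Pr\{X_2=1|X_1=s\}$.

**Corollary 3.** *If $0<p_0<p_1\le1/2$, then $R^*(2)<R^*(1)=H(X_1,X_2)$.*

*Proof:* Corollary 2 gives $R^*(2)<H(X_1,X_2)$. For one round we use a standard degradation argument; compare [19, Problem 16.23]. Let $\tilde X_2$ equal $Z$ with probability $(p_1-p_0)/(1-p_0-p_1)$, and an independent $\mathrm{Bern}(p_0)$ bit otherwise. Then $(X_1,\tilde X_2)$ has law $P$.

Write $T=(M_1,M_2)$, where $M_1$ is a function of $X_1^n$ and $M_2$ is a function of $(M_1,X_2^n)$. Then
$$H(X^n|T,Z^n)\le H(X_1^n|M_1,Z^n)\le H(X_1^n|M_1,\tilde X_2^n)=H(X_1^n|M_1,X_2^n)\le H(Z^n|T).$$
Thus a fully relevant sequence of one-round codes discloses $X$, and its sum-rate is at least $H(X)$. ∎

For these sources separate encoding and one-round collaboration save nothing, while two rounds do. This gives a binary CDIB model in which cooperation helps, as anticipated in [1].

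## VI. Summary and Discussion

We determined which attributes of distributed data are disclosed by every collaborative code of full relevance. The answer depends only on the sufficient statistic and the odds ratios of a single sample, although the codes may use arbitrary block lengths and numbers of rounds. Whenever any saving over Slepian–Wolf coding is possible, two rounds already achieve one. The same holds for positive equivocation under omniscience.

The savings guaranteed by our codes can be very small, because they come from rare blocks. When a saving exists and Theorem 2 does not apply, its optimal size is not determined here. The corresponding criterion for separate encoders is a different question, as Corollary 3 shows.

## Appendix A: Proof of Lemma 1

Let $\Delta=nI(X;Y)-I(Y^n;T)$. By sufficiency, $\Delta=I(Z^n;Y^n|T)\le H(Z^n|T)$. This proves one direction.

For the other direction, note that $Y^{i-1}$ is independent of $(T,Y_{[i]})$ given $Z^{i-1}$. Hence
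$$\Delta=\sum_i\big[H(Y_{[i]}|T,Y^{i-1})-H(Y_{[i]}|Z_{[i]})\big]\ge\sum_iI(Z_{[i]};Y_{[i]}|T,Z^{i-1}).$$
For a pmf $\rho$ on the values of $Z$, let $I(\rho)$ be the mutual information across $p_{Y|Z}$. The rows of this channel are distinct, so $I(\rho)=0$ only when $\rho$ is a point mass. By compactness, for each $\varepsilon>0$ there is a finite $C_\varepsilon$ with $H(\rho)\le\varepsilon+C_\varepsilon I(\rho)$ for all $\rho$.

Apply this to the conditional laws of $Z_{[i]}$ given $(T,Z^{i-1})$, and sum over $i$. We obtain $H(Z^n|T)\le n\varepsilon+C_\varepsilon\Delta$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## Appendix B: Achievability Proofs

We use the Slepian–Wolf theorem [5] in the following form. For i.i.d. pairs $(A^N,C^N)$, a random binning of $A^N$ at any rate above $H(A|C)$ lets a node holding $C^N$ recover $A^N$ with vanishing error probability. One binning serves finitely many nodes. By a union bound, the finitely many binnings below can be fixed so that all decoding steps succeed with probability tending to one. We let the rate margins tend to zero slowly and omit them from the notation.

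### A. A two-round code

Suppose we are given a coalition $J$, a number $0\le\theta<1$, and blocks $a,b\in\Omega^\ell$ with the following properties:

- $a_k\ne b_k$ if and only if $k\in J$;
- for every cut $S$ of $J$,
$$P^\ell([a,b]_S)\,P^\ell([b,a]_S)\le\theta\,P^\ell(a)\,P^\ell(b).\tag{11}$$

Following [14], let $\alpha$ consist of $r$ repetitions of $(a,b)$, and $\beta$ of $r$ repetitions of $(b,a)$. Both have length $L=2r\ell$, and they have the same probability.

Split the source into $N$ segments of length $L$. The fewer than $L$ leftover samples are sent uncoded. Call a segment *selected* if $X_k^L\in\{\alpha_k,\beta_k\}$ for all $k$, and let $\pi>0$ be the probability of this event.

A selected segment equals $\alpha$, $\beta$, or $[\alpha,\beta]_S$ for some cut $S$ of $J$. By (11), each such hybrid has probability at most $\theta^rP^L(\alpha)$. Given selection, the probability $\delta$ of a value other than $\alpha$ or $\beta$ therefore satisfies $\delta\le2^m\theta^r$. Take $r$ large enough that $\delta\le1/2$, and put
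$$\eta=h_2(\delta)+\delta=O(r\theta^r).$$
All rates below are per segment.

*First round.* Let $F_k$ indicate whether $X_k^L\in\{\alpha_k,\beta_k\}$. Encoder $k$ bins $F_k^N$ at rate $H(F_k|F_1,\dots,F_{k-1})$. Every node decodes all the flags $F=(F_1,\dots,F_m)$ and learns which segments are selected.

*Second round, unselected segments.* Let $D_k=X_k^L$ on an unselected segment and $D_k=*$ on a selected one. Encoder $k$ bins $D_k^N$ at rate $H(D_k|F,D_1,\dots,D_{k-1})$. Every node decodes $D^N$, where $D=(D_1,\dots,D_m)$. Since $F$ is a function of $D$, the rates so far add up to
$$H(D)=LH(X)-\pi H(X^L|\text{selected})\le LH(X)-\pi(1-\delta).$$

*Second round, selected segments.* This step is omitted if $|J|=1$. For $k\in J$, let $\xi_k=1$ if the segment is selected and $X_k^L=\beta_k$, and let $\xi_k=0$ otherwise.

The first speaker $j=\min J$ also bins $\xi_j^N$ at rate $\pi h_2(\delta)$. Every other $k\in J$ decodes it, because $H(\xi_j|\xi_k,F)\le\pi h_2(\delta)$. Encoder $k$ then forms
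$$G_k=\begin{cases}*&\text{if }\xi_k=\xi_j,\\ \xi_k&\text{otherwise,}\end{cases}$$
and bins $G_k^N$ at rate $H(G_k|F)\le\pi\eta$. Every node decodes these sequences. The step has total rate at most $\pi m\eta$.

*Decoding.* If some $G_k\ne*$ on a selected segment, then $\xi_j=1-G_k$, and the symbols $G$ identify the segment completely. If all $G_k=*$, the segment is $\alpha$ or $\beta$. The decoder thus recovers every segment up to a choice between $\alpha$ and $\beta$. Each encoder in $J$ resolves this choice from its own observation.

*Rate and equivocation.* The sum-rate per segment is at most
$$LH(X)-\pi(1-\delta-m\eta).\tag{12}$$
When no decoding error occurs, the messages of the first two steps are a fixed function of $D^N$. Fano's inequality therefore gives
$$H(T|D^N)\le N\pi m\eta+o(N).\tag{13}$$

### B. Proof of Theorem 1(b)

Since $\varphi$ is not constant on some component, there are an active $J$ and a pair $(x,x')\in\mathcal P_J$ with $\varphi(x)\ne\varphi(x')$. If $|J|=1$, take $a=x$, $b=x'$ and $\theta=0$.

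Otherwise, start with a pmf $\nu$ satisfying (1). No $w_S$ takes the value $-\infty$. We can therefore give $(x,x')$ a small positive weight, and then make all weights rational without changing the support, while keeping (1). Let $\ell$ be a common denominator. List the pairs with multiplicities $\ell\nu$ as $(a_{[i]},b_{[i]})$, $i=1,\dots,\ell$.

Condition (1) now gives (11) for some $\theta<1$. Also $a_k\ne b_k$ for each $k\in J$, since otherwise $\mathbb E_\nu[w_{\{k\}}]=0$.

In both cases $f(\alpha)=f(\beta)$ and $\varphi(\alpha)\ne\varphi(\beta)$. The decoder recovers $Z^n$ with vanishing error probability, so the codes are fully relevant by Fano's inequality and Lemma 1. By (13),
$$H(\Phi^n|T)\ge NH(\Phi^L|D)-H(T|D^N)\ge N\pi(1-\delta-m\eta)-o(N).$$
Fix $r$ so large that $1-\delta-m\eta>0$. The equivocation rate is then positive, and by (12) the sum-rate is below $H(X)$. ∎

### C. Achievability in Theorem 3

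Assume (iii). Make $\nu$ rational and list its pairs as above to obtain blocks $a,b\in\Omega^\ell$. Put
$$\kappa=\prod_{i=1}^\ell B(a_{[i]},b_{[i]})^2\in(0,1].$$
Condition (iii) gives (11) with $J=[m]$ and some $\theta<\kappa$. As before, $a_k\ne b_k$ for every $k$. All encoders belong to $J$, so the codes are omniscient.

To distinguish $\alpha$ from $\beta$, the observer must test between $r$ independent copies of
$$\lambda_0=p(\cdot|a)\times p(\cdot|b)\qquad\text{and}\qquad\lambda_1=p(\cdot|b)\times p(\cdot|a),$$
with equal priors. By Chernoff's theorem [20], the least error probability $e_r$ satisfies
$$\lim_{r\to\infty}e_r^{1/r}=\inf_{0<s<1}\sum\lambda_0^{\,s}\lambda_1^{1-s}.$$
The sum is convex in $s$ and symmetric about $1/2$. Its infimum is thus its value at $1/2$, which is $\kappa$.

Since $h_2(t)\ge2t$ on $[0,1/2]$, we have $H(X^L|D,E^L)\ge2\pi(1-\delta)e_r$. By (13),
$$H(X^n|T,E^n)\ge NH(X^L|D,E^L)-H(T|D^N)\ge N\pi\big(2(1-\delta)e_r-m\eta\big)-o(N).$$
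We have $\eta=O(r\theta^r)$ and $e_r^{1/r}\to\kappa>\theta$. The coefficient of $N$ is therefore positive for a sufficiently large fixed $r$. This proves (ii). ∎
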